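\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ee}{\mathbf E}
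\newcommand{\Aa}{\mathbf A}
\newcommand{\Eb}{\overline{\mathbf E}}
\newcommand{\nb}{\overline n}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Gaps between zeros of modular $L$-functions]{Gaps between zeros of modular $L$-functions\\ of arbitrary level on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F66, 11M41; Secondary 11E45, 37A17}
\keywords{Modular $L$-functions, zeros on the critical line, gaps between zeros, Epstein zeta-function, horocycle flow}

\begin{abstract}
Let $f$ be a holomorphic or Maass newform of any weight, level and character. We show that consecutive zeros of odd
order of $L(s,f)$ on the critical line, at height $T$, are $o(T^{2/5})$ apart. At non-square level, exponents below
$1/2$ seem to have been known only for series attached to binary quadratic forms. At such levels we also find
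$\gg H^{5/2}T^{-1-\eps}$ critical zeros in every interval $[T,T+H]$ with $T^{2/5}\le H\le T^{2/3}$. The method covers
Epstein zeta-functions too: it sharpens the recent bound $T^{2/5+\eps}$ of Baier, Srinivas and Sangale and settles the
discriminants which they left open. We express the mean of the Hardy function as an integral over a long, nearly
horocyclic arc, and estimate it by counting the self-intersections of a thin tube around that arc.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Modular $L$-functions and their zeros}
Let $f$ be a cuspidal newform of level $N$, holomorphic or Maass, of any weight and character, and let
\[
L(s,f)=\sum_{n\ge1}\lambda_f(n)n^{-s}\qquad(\Re s>1)
\]
be its $L$-function, normalised to have the critical line $\Re s=\frac12$. Hardy's theorem on the existence of infinitely
many critical zeros was carried over to holomorphic forms by Wilton \cite{Wi} and Hecke \cite{He}. Positive proportion
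theorems were obtained later, see Hafner \cite{Ha} and Rezvyakova \cite{Rv}. Such theorems leave room for long
stretches of the line without zeros. The gap problem, which for $\zeta(s)$ goes back to Hardy and Littlewood \cite{HL},
asks for exponents $\theta$ such that every interval $[T,T+T^{\theta+\eps}]$ with $T$ large contains the ordinate of a critical zero.

In degree two the classical method gives $\theta=1/2$, see Potter and Titchmarsh \cite{PT}. This has been improved in two
situations. For holomorphic cusp forms of level one, Jutila \cite{Ju} reached $\theta=1/3$. For Epstein zeta-functions of
positive definite binary forms, Jutila and Srinivas \cite{JS} reached $5/11$, and Baier, Srinivas and Sangale reached
first $3/7$ \cite{BSS1} and very recently $2/5$ \cite{BSS2}. The last paper also treats indefinite forms. For a general
newform of non-square level, for instance that of an elliptic curve of conductor $11$, we are not aware of any exponent
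below $1/2$. We prove the exponent $2/5$ for all newforms.

\subsection{Why the level matters}\label{subsec:why}
To detect a zero in $[T,T+h]$ one needs, roughly, the estimate
\begin{equation}\label{eq:crit}
\sum_{|n-T\sqrt N/2\pi|\le T/h}\lambda_f(n)n^{-iT}=o(T^{1/2})
\end{equation}
with a smooth cut-off. In this range $n^{-iT}$ oscillates with frequency close to $-1/\sqrt N$. When that number is rational,
Voronoi summation shortens the sum considerably. When it is a quadratic irrational, the dual sum is no shorter than the
original one; see \cite[\S1.2]{BSS2}. The papers \cite{JS,BSS1,BSS2} then use that their coefficients count lattice
points, and apply van der Corput's method to a sum over $\Z^2$. The coefficients of a general newform have no such description.

\subsection{Results}
We denote by $N_0(T)$ the number of zeros $\frac12+i\gamma$ \emph{of odd order} with $0<\gamma\le T$, counted without multiplicity.

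\begin{mainthm}[Gaps]\label{thm:A}
Let $f$ be a newform of level $N$, let $c>0$ and $T\ge T_0(c,f)$.
\begin{enumerate}
\item[(a)] If $N$ is not a square, then $L(s,f)$ has a zero $\frac12+i\gamma$ of odd order with $T<\gamma<T+cT^{2/5}$.
\item[(b)] If $N$ is a square, then it has such a zero with $T<\gamma<T+cT^{1/3}$.
\end{enumerate}
\end{mainthm}

Longer intervals contain many more zeros than subdivision would show.

\begin{mainthm}[Zeros in short intervals]\label{thm:B}
Let $f$ be a newform of non-square level and $\eps>0$. For $T\ge T_0(\eps,f)$ and $T^{2/5}\le H\le T^{2/3}$,
\[
N_0(T+H)-N_0(T)\gg H^{5/2}T^{-1-\eps}.
\]
\end{mainthm}

Now let $Q=[a,b,c]$ be an integral binary quadratic form and $\Delta=|b^2-4ac|$. If $Q$ is positive definite, let $r_Q(n)$
be the number of representations of $n$, and $\zeta_Q(s)=\sum r_Q(n)n^{-s}$. If $Q$ is indefinite and $\Delta$ is not a
square, let $r_Q(n)$ count representations modulo proper automorphs, and put, as in \cite{BSS2},
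\[
\zeta_{|Q|}(s)=\sum_{n\ge1}\frac{r_Q(n)+r_Q(-n)}{n^s},\qquad\Xi_Q^-(s)=\sum_{n\ge1}\frac{r_Q(n)-r_Q(-n)}{n^s}.
\]

\begin{mainthm}[Epstein zeta-functions]\label{thm:C}
Let $T\ge T_0(Q)$.
\begin{enumerate}
\item[(a)] Suppose that $\Delta$ is not a square. Each of $\zeta_Q$, $\zeta_{|Q|}$, $\Xi^-_Q$ which is defined and not identically
zero has a zero $\frac12+i\gamma$ of odd order with $0<\gamma-T\ll_QT^{2/5}(\log T)^{3/5}$.
\item[(b)] If $Q$ is positive definite and $\Delta$ is a square, then $\zeta_Q$ has a zero $\frac12+i\gamma$ of odd order with
$0<\gamma-T<(T\log T)^{1/3}$.
\end{enumerate}
\end{mainthm}

We add a few comments.

(i) Theorem~\ref{thm:A} applies to every cuspidal automorphic $L$-function of $\mathrm{GL}(2)$ over $\Q$, and so to every
elliptic curve over $\Q$. The main point is part (a); part (b) is the expected extension of \cite{Ju}.

(ii) All three theorems are cases of Theorem~\ref{thm:main}, which needs no Euler product. With $c$ large, the gap bounds
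also hold for cusp forms of half-integral weight and for cusp forms on noncongruence subgroups (Remark~\ref{rem:other}).

(iii) At $H=T^{2/3}$, Theorem~\ref{thm:B} gives the true order of magnitude up to a factor $T^\eps$.

(iv) Theorem~\ref{thm:C}(a) replaces the factor $T^\eps$ of \cite{BSS2} by a power of $\log T$. In part (b) we have
$\Delta=4m^2$. The exponent $1/3$ is proved in \cite{BSS2} for odd $m$, and it is asked there whether some exponent below
$1/2$ holds for all even $m$. Part (b) answers this.

(v) We do not lower the number $2/5$ itself. See Remark~\ref{rem:limits}.

\subsection{The method}
As in the work of Hardy, Wilton and Hecke, we study the modular form near the boundary point $-1/\sqrt N$. A mean of the
Hardy function over an interval of length $h$ becomes an oscillatory integral over an arc of length $T/h$ in
$\Ga\backslash SL_2(\R)$. The arc is close to a horocycle, and it crosses the geodesic ending at $-1/\sqrt N$. Since
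$1/\sqrt N$ is badly approximable, this geodesic stays in a compact set. Thus the property which defeats Voronoi summation
in \S\ref{subsec:why} is exactly the one we use.

Twisted horocycle integrals were first estimated with a power saving by Venkatesh \cite{Ve}. Flaminio, Forni and Tanis
\cite{FFT} obtained the bound $K^{5/6}(\log K)^{1/2}$ for arcs of length $K$, under Diophantine conditions. Averaging along
the flow is Venkatesh's device, and the anisotropic thickening of the arc, with an analysis of its close returns, comes
from \cite{FFT}. The case $q=1$ of our Proposition~\ref{prop:tube} is a variant of their estimate, without the logarithm.
For Theorem~\ref{thm:B} we add an $L^4$ bound, proved by the orthogonality argument of Fefferman and C\'ordoba \cite{Co}.
Related bounds for automorphic forms are due to Good \cite{Go} and Reznikov \cite{Re}. What appears to be new is the
application of these ideas to zeros. We prove all the dynamical estimates that we need.

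\subsection{Organisation and conventions}
Section~\ref{sec:outline} states the general theorem and sketches its proof. Section~\ref{sec:group} has the geometric
preliminaries and deduces Theorems~\ref{thm:A}--\ref{thm:C}. Section~\ref{sec:transf} turns the absence of zeros into a lower
bound for an arc integral. Sections~\ref{sec:norms}--\ref{sec:proof} bound this integral for non-square level, and
Section~\ref{sec:square} for square level. We end with some remarks.

We write $\e(x)=\e^{2\pi ix}$. Throughout, $T$ is large and $\eps>0$ is small and fixed. Implied constants may depend on
$\eps$, on the data of Setting~\ref{set}, and on fixed test functions.

\section{Outline of the proof}\label{sec:outline}

\subsection{A common setting}
Let $G$ be a connected finite covering group of $PSL_2(\R)$. For Theorems~\ref{thm:A}--\ref{thm:C} one can take $G=SL_2(\R)$. Put
\[
\Ee=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\Aa=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad\Eb=\begin{pmatrix}0&0\\1&0\end{pmatrix},
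\]
and $n(x)=\exp(x\Ee)$, $a(y)=\exp((\log y)\Aa)$, $\nb(v)=\exp(v\Eb)$, so that $n(x)a(y)i=x+iy$. Let $\Ga\subset G$ be the
preimage of a cofinite Fuchsian group, $X=\Ga\backslash G$, and $\chi$ a unitary character of $\Ga$. We call a smooth
function $\phi:G\to\C$ \emph{automorphic} if $\phi(\gamma g)=\chi(\gamma)\phi(g)$ for $\gamma\in\Ga$. Then $|\phi|$ is a function on
$X$, and $\|\phi\|_p$ is its $L^p$-norm. The group acts by $(g\cdot\phi)(x)=\phi(xg)$, and the Lie algebra by the derived
action. The \emph{height} $\hgt(g)$ is the exponential of the hyperbolic distance from $gi$ to $\Ga i$.

\begin{setting}\label{set}
We assume $n(1)\in\Ga$ and $\chi(n(1))=1$. We are given an automorphic function $\varphi$, a Dirichlet series
$L(s)=\sum\lambda(n)n^{-s}\not\equiv0$ converging in some half-plane, and $\alpha>0$, with the following properties.
\begin{enumerate}
\item[(H1)] $\varphi$ and each of its Lie derivatives, of any order, is $O(\hgt^{1/2})$. If they are all $O(1)$, we call
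$\varphi$ \emph{bounded} and put $\Lc=1$. Otherwise we put $\Lc=\log T$.
\item[(H2)] There is a smooth function $W\not\equiv0$ on $(0,\infty)$ with
\[
\int_0^1\varphi(n(x)a(y))\e(-mx)\,dx=\lambda(m)m^{-1/2}W(my)\qquad(m\ge1).
\]
After translating $\varphi$ by some $a(y)$, we may and do assume $W(1)\ne0$.
\item[(H3)] $(s-1)L(s)$ is entire and of polynomial growth in vertical strips. There is a continuous real function
\[
\vartheta(t)=t\log\frac t{2\pi\e\alpha}+\vartheta_0+o(1)\qquad(t\to\infty)
\]
such that the \emph{Hardy function} $Z(t)=\e^{i\vartheta(t)}L(\frac12+it)$ is real.
\end{enumerate}
We speak of the \emph{compact case} if $\{\Ga n(-\alpha)a(y):0<y\le1\}$ is relatively compact in $X$, and of the
\emph{cusp case} if $-\alpha$ is a cusp of $\Ga$.
\end{setting}

A sign change of $Z$ gives a zero of odd order. At times we use the extra condition
\begin{equation}\label{eq:P}
\sum_{p\text{ prime}}\frac{|\lambda(p)|^2}p=\infty .
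\end{equation}

\begin{theorem}\label{thm:main}
In Setting~\ref{set} the following hold for all sufficiently large $T$.
\begin{enumerate}
\item[(a)] In the compact case, $Z$ changes sign in $(T,T+cT^{2/5}\Lc^{3/5})$ if $c$ is a large constant. Under
\eqref{eq:P}, every fixed $c>0$ is admissible.
\item[(b)] In the compact case with $\varphi$ bounded, $N_0(T+H)-N_0(T)\gg H^{5/2}T^{-1-3\eps}$ for $T^{2/5+2\eps}\le H\le T^{2/3}$.
\item[(c)] In the cusp case, $Z$ changes sign in $(T,T+c(T\Lc)^{1/3})$ if $\varphi$ is bounded and $c$ is a large constant.
The same is true if \eqref{eq:P} holds and $c>0$ is any constant.
\end{enumerate}
\end{theorem}

\subsection{The three steps}
\emph{Step 1: zero detection.} The mean of $|Z|$ over $[T,T+h]$ is $\gg1$. If $Z$ keeps its sign, the mean of $Z$ is as large.

\emph{Step 2: transformation.} The mean of $Z$ is about $T^{1/2}h^{-1}$ times an oscillatory average of $\varphi$ over the part
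$|r|\ll1/h$ of the arc
\begin{equation}\label{eq:arc}
p(r)=n(-\alpha\e^r)\,a(2\pi\alpha\e^r/T).
\end{equation}
Here $\varphi$ may be replaced by a function $F$ which retains only its frequencies within $1/R$ of $1$ along the flow
$n(s)$. This reduces the $L^2$-norm by a factor $R^{-1/2}$.

\emph{Step 3: the tube.} The function $|F|$ varies on the scales $R$, $R^{-1}$, $R^{-2}$ in the directions $\Ee$, $\Aa$, $\Eb$.
So the arc can be thickened to a tube of volume $T/(hR^3)$. If this volume is at least $1$, the tube is sufficiently
spread out in $X$ for the average of $|F|$ over the arc to be $\ll R^{-1/2}\Lc^{1/2}$.

\subsection{Bookkeeping of exponents}
The largest admissible $R$ is $(T/h)^{1/3}$. The mean of $Z$ is then $\ll T^{1/3}h^{-5/6}\Lc^{1/2}$, which is small once $h$
exceeds $T^{2/5}\Lc^{3/5}$ by a large factor.

\section{The quotient $X$: height, lattice points, examples}\label{sec:group}

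Let $\|g\|$ be the Euclidean norm of the image of $g$ in $PSL_2(\R)$. The following estimates are standard.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(a)] $\hgt(gg')\ll\hgt(g)\|g'\|^2$, and $\int_{\{\hgt\le Y\}\subset X}\hgt\ll\log Y$ for $Y\ge2$.
\item[(b)] If $\sigma n(1)\sigma^{-1}\in\Ga$, then $\int_0^1\hgt(\sigma n(x)a(y))\,dx\ll_\sigma y+\log(2+1/y)$.
\item[(c)] If $\Ga g$ lies in a fixed compact set, then $\#\{\gamma\in g^{-1}\Ga g:\|\gamma\|\le M\}\ll M^2$ for $M\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the triangle inequality, and from $\hgt\asymp y$ in the standard coordinates of a cusp. For (b), the
set of $x+iy$ where the height is large lies in a half-plane, where $\hgt\asymp y$, and a $1$-periodic family of disjoint
horodiscs of bounded diameter. By comparing areas, $O(1/d)$ of these discs per period have diameter in $[d,2d]$. Each
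contributes $\ll\int d\,y(x^2+y^2)^{-1}dx\ll d$, and only $d\ge y/2$ is relevant. Part (c) follows by packing, as
$\{g:\|g\|\le M\}$ has volume $\ll M^2$.
\end{proof}

\begin{proof}[Deduction of Theorems~\ref{thm:A}--\ref{thm:C} from Theorem~\ref{thm:main}]
For a newform $f$, take $\Ga=\Ga_0(N)$ and let $\varphi$ be the usual lift of $f$ to $SL_2(\R)$. It is bounded, and (H2)
is its Fourier expansion. The completed $L$-function satisfies $\Lambda(s)=\epsilon_f\overline{\Lambda(1-\bar s)}$ with
$|\epsilon_f|=1$, so Stirling's formula gives (H3) with $\alpha=N^{-1/2}$. Condition \eqref{eq:P} follows from
Rankin--Selberg theory. For these facts see \cite[\S\S5.11--5.12]{IK}.

If $\alpha$ is rational we are in the cusp case. If it is a quadratic irrational, then for integers $c\ne0$ and $d$,
\[
y^{-1}|c(-\alpha+iy)+d|^2\ge2|c|\,|d-c\alpha|\gg1 .
\]
So the $SL_2(\Z)$-translates of $-\alpha+iy$, $y\le1$, have bounded imaginary part, and we are in the compact case. This gives
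Theorem~\ref{thm:A}. Theorem~\ref{thm:B}, with $5\eps$ for $\eps$, follows from Theorem~\ref{thm:main}(b) if
$H\ge T^{2/5+2\eps}$, and from Theorem~\ref{thm:A} otherwise.

For positive definite $Q$, let $\varphi$ be the lift of the weight one form $\sum_v\e(Q(v)z)$, so that
$W(y)=y^{1/2}\e^{-2\pi y}$. For indefinite $Q$, write $Q=l_1l_2$ with real linear forms, and let the fundamental automorph
multiply $l_1$ by $\eps_0>1$. Siegel's theta function gives the weight zero form (see \cite{Ma,Si})
\begin{align*}
\Theta_Q(x+iy)&=y^{1/2}\int_1^{\eps_0^2}\sum_{v\in\Z^2}\e(xQ(v))\,\e^{-\pi y(ul_1(v)^2+l_2(v)^2/u)}\frac{du}u\\
&=2y^{1/2}\log\eps_0+4y^{1/2}\sum_{m\ne0}r_Q(m)K_0(2\pi|m|y)\e(mx),
\end{align*}
and we let $\varphi$ be the lift of $\Theta_Q\pm\Theta_{-Q}$. In both cases $\varphi$ is automorphic for a congruence group, and
(H1) is the usual growth of binary theta series at the cusps. The functional equations \cite[\S4]{BSS2} give (H3) with
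$\alpha=\Delta^{-1/2}$. This proves Theorem~\ref{thm:C}(a). In Theorem~\ref{thm:C}(b) we may take $Q$ primitive. The primes
represented by $Q$ then have positive Dirichlet density \cite[Thm.~9.12]{Cox}, which gives \eqref{eq:P}.
\end{proof}

\section{Transformation of the Hardy integral}\label{sec:transf}

Fix $w\in C_c^\infty(0,1)$ with $0\le w\le1$ and $w=1$ on $[\frac14,\frac34]$. Put $\widehat w(u)=\int w(v)\e^{iuv}dv$ and
\[
\Mc(t_0,h)=\frac1h\int|Z(t)|\,w\Bigl(\frac{t-t_0}h\Bigr)dt .
\]

\subsection{Zero detection}
The first claim below is a weak form of Ramachandra's lower bound. The second uses a classical Riesz product.

\begin{lemma}\label{lem:lower}
Uniformly for $T\le t_0\le2T$ and $T^\eps\le h\le T$, we have $\Mc(t_0,h)\gg1$. Under \eqref{eq:P}, $\Mc(t_0,h)\to\infty$ as $T\to\infty$.
\end{lemma}
\begin{proof}
Let $q>0$ be a fixed rational number, and put $\lambda(q)=0$ if $q\notin\Z$. For $u\ge T$, moving the contour into the
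half-plane of absolute convergence gives
\[
\frac1{\sqrt\pi}\int_\R L(\tfrac12+it)q^{it}\e^{-(t-u)^2}dt=\sum_{m\ge1}\frac{\lambda(m)}{\sqrt m}\Bigl(\frac qm\Bigr)^{iu}\e^{-\frac14\log^2(q/m)}+O_q(T^{-1}),
\]
the error term coming from the possible pole. Integrate over $t_0+h/3\le u\le t_0+2h/3$. The right side becomes
$\frac h3\lambda(q)q^{-1/2}+O_q(1)$. On the left we get a weight in $t$ which lies in $[0,1]$, and the range outside
$[t_0+h/4,t_0+3h/4]$ contributes $O(1)$. Hence, for any fixed finite sum $\Phi(t)=\sum_qb_qq^{it}$ with $|\Phi|\le1$,
\begin{equation}\label{eq:test}
\Mc(t_0,h)\ge\frac13\Bigl|\sum_{m\ge1}b_m\lambda(m)m^{-1/2}\Bigr|-o(1).
\end{equation}
The choice $\Phi(t)=m^{it}$ with $\lambda(m)\ne0$ proves the first claim. For the second, let $\sum_{p\le P}|c_p|^2=1$ and
\[
\Phi(t)=\e^{-1/2}\int_0^1\prod_{p\le P}\bigl(1+i\Re(c_pp^{it}\e(x))\bigr)\e(-x)\,dx .
\]
The product has modulus at most $\prod(1+|c_p|^2)^{1/2}\le\e^{1/2}$. Every $q$ occurring in $\Phi$ has one more prime in its
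numerator than in its denominator. So the only integers which occur are primes, and $b_p=\frac i2\e^{-1/2}c_p$. With
$c_p$ proportional to $\overline{\lambda(p)}p^{-1/2}$, the sum in \eqref{eq:test} is $\gg(\sum_{p\le P}|\lambda(p)|^2/p)^{1/2}$, and $P$ is arbitrary.
\end{proof}

\subsection{The transformation formula}
For an automorphic function $\phi$ satisfying (H1), a Schwartz function $\kappa$ and $R\ge1$, put
\[
\phi_{\kappa,R}(g)=\frac1R\int_\R\kappa(s/R)\,\e(-s)\,\phi(gn(s))\,ds .
\]
The integral converges by Lemma~\ref{lem:geom}(a), and it is again automorphic. Fix $\kappa_0$ such that
$V(u)=\int\kappa_0(s)\e(us)\,ds$ is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. From now on
\[
10\le R\le T^{1/3},\qquad F=\varphi_{\kappa_0,R},
\]
except in Section~\ref{sec:norms}, where $R\ge1$ is arbitrary. Since $a(y)n(s)=n(ys)a(y)$, (H2) gives
\begin{equation}\label{eq:fourier}
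F(n(x)a(y))=\sum_{m\ge1}\frac{\lambda(m)}{\sqrt m}W_R(my)\e(mx),\qquad W_R(y)=W(y)V(R(y-1)).
\end{equation}
Note that $V$ removes all Fourier coefficients of index $m\le0$. With $p(r)$ as in \eqref{eq:arc}, define
\[
\Jc(t_0,h)=\int_{-1}^1F(p(r))\,\e^{it_0r}\,\widehat w(hr)\,dr .
\]

\begin{proposition}\label{prop:transf}
Let $h\ge T^\eps$ and $[t_0,t_0+h]\subset[T,T+T^{1-\eps}/R]$. If $Z$ does not change sign in $(t_0,t_0+h)$, then
$\Mc(t_0,h)\ll T^{1/2}|\Jc(t_0,h)|$.
\end{proposition}
\begin{proof}
Put $U(y)=W_R(y)\e^{-iTy}$, $\widetilde U(s)=\int U(y)y^{s-1}dy$ and $y_0=2\pi\alpha/T$. By \eqref{eq:fourier},
\[
F(p(r))=\sum_{m\ge1}\lambda(m)m^{-1/2}U(my_0\e^r).
\]
Integration by parts shows that $\widetilde U(s)\ll_A(1+|s|/T)^{-A}$ in vertical strips, and $\widetilde U(\frac12)\ll_A(R/T)^A$.
We apply Mellin inversion and move to $\Re s=0$. The possible residue at $s=\frac12$ is negligible, so for $|r|\le1$,
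\[
F(p(r))=\psi(r)+O(T^{-10}),\qquad\psi(r)=\frac1{2\pi}\int_\R\mathcal G(t)\e^{-itr}dt,\qquad\mathcal G(t)=L(\tfrac12+it)\widetilde U(it)y_0^{-it}.
\]
Moreover $\psi(r)\ll T^{O(1)}$ on all of $\R$. As $h\ge T^\eps$ and $\widehat w$ decays rapidly, Fourier inversion for $w$ gives
\begin{equation}\label{eq:parseval}
\frac1h\int\mathcal G(t)\,w\Bigl(\frac{t-t_0}h\Bigr)dt=\int_\R\psi(r)\e^{it_0r}\widehat w(hr)\,dr=\Jc(t_0,h)+O(T^{-10}).
\end{equation}

Now let $t\in[t_0,t_0+h]$. Substituting $y=(t/T)\e^u$ and then $v^2/2=\e^u-1-u$, we get
\[
\widetilde U(it)=\Bigl(\frac t{\e T}\Bigr)^{it}\int B(v)\e^{-itv^2/2}dv .
\]
Here $B$ is supported in $|v|\ll1/R$, $B^{(j)}\ll_jR^j$, and $B(0)=W_R(t/T)=W(1)+o(1)$. By Fresnel's formula the integral is
\[
\frac{\e^{-i\pi/4}}{\sqrt{2\pi t}}\int\widehat B(\xi)\e^{i\xi^2/2t}d\xi=\e^{-i\pi/4}\sqrt{\frac{2\pi}t}\Bigl(B(0)+O\Bigl(\frac{R^2}T\Bigr)\Bigr),
\]
since $\widehat B(\xi)\ll R^{-1}(1+|\xi|/R)^{-4}$. As $t/(\e Ty_0)=t/(2\pi\e\alpha)$, (H3) now yields
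\[
\mathcal G(t)=c_1T^{-1/2}Z(t)(1+o(1))
\]
with a constant $c_1\ne0$. If $Z$ keeps its sign, the left side of \eqref{eq:parseval} therefore has modulus
$\gg T^{-1/2}\Mc(t_0,h)$. The term $O(T^{-10})$ is absorbed by Lemma~\ref{lem:lower}.
\end{proof}

\section{Lemmas on the localised form}\label{sec:norms}

In this section $\phi$ is an automorphic function all of whose derivatives are bounded. We use the rescaled operators
\[
D_1=R(\Ee-2\pi i),\qquad D_2=R^{-1}\Aa,\qquad D_3=R^{-2}\Eb,
\]
and write $\mathcal D_R$ for the set of products of at most three of them, the identity included. We have
\begin{equation}\label{eq:Ad}
\operatorname{Ad}(n(-s))\Aa=\Aa+s\Ee,\qquad\operatorname{Ad}(n(-s))\Eb=\Eb-2s\Aa-s^2\Ee .
\end{equation}
From this and an integration by parts we obtain, with the index $R$ omitted,
\begin{equation}\label{eq:der}
\begin{gathered}
D_1\phi_\kappa=-\phi_{\kappa'},\qquad D_2\phi_\kappa=R^{-1}(\Aa\phi)_\kappa+(\Ee\phi)_{s\kappa},\\
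D_3\phi_\kappa=R^{-2}(\Eb\phi)_\kappa-2R^{-1}(\Aa\phi)_{s\kappa}-(\Ee\phi)_{s^2\kappa}.
\end{gathered}
\end{equation}
So each $D_j$ maps $\phi_{\kappa,R}$ to a combination, with bounded coefficients, of functions of the same type.

\begin{lemma}[Second moment]\label{lem:L2}
For $R\ge2$ and $D\in\mathcal D_R$ we have $\|D\phi_{\kappa_0,R}\|_2\ll R^{-1/2}S(\phi)$, where $S(\phi)$ is the sum of the
$L^2$-norms of the derivatives of $\phi$ of order at most $4$.
\end{lemma}
\begin{proof}
Let $\mu$ be the spectral measure defined by $C(s)=\langle n(s)\cdot\phi,\phi\rangle=\int\e(s\xi)\,d\mu(\xi)$. We use
$n(ys)=a(y)n(s)a(1/y)$ and differentiate $C(ys)$ at $y=1$. This gives
\[
sC'(s)=-\langle n(s)\cdot\Aa\phi,\phi\rangle-\langle n(s)\cdot\phi,\Aa\phi\rangle .
\]
The left side is the Fourier transform of the distribution $-(\xi\mu)'$. The right side is that of a measure of total
variation at most $2\|\phi\|_2\|\Aa\phi\|_2$. So $\xi\mu$ has a density whose variation obeys the same bound. This density
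tends to $0$ at infinity, because $\mu$ is finite. Hence $d\mu\le4\|\phi\|_2\|\Aa\phi\|_2\,d\xi$ on $[\frac12,\frac32]$, and
\[
\|\phi_{\kappa_0,R}\|_2^2=\int|V(R(\xi-1))|^2d\mu(\xi)\ll R^{-1}\|\phi\|_2\|\Aa\phi\|_2 .
\]
The operations $\kappa\mapsto\kappa'$ and $\kappa\mapsto s\kappa$ do not enlarge the support of $V$, so \eqref{eq:der} gives the general case.
\end{proof}

\begin{lemma}[Fourth moment]\label{lem:L4}
For $D\in\mathcal D_R$ we have $\|D\phi_{\kappa_0,R}\|_4\ll_{\phi,\eps}R^{-1/2+\eps}$.
\end{lemma}
\begin{proof}
Call $\theta$ admissible if there is an integer $d$ such that
\begin{equation}\label{eq:adm}
\|\phi_{\kappa,R}\|_4\ll_\theta R^{-\theta}\|\phi\|_{C^d}\|\kappa\|_{C^d}
\end{equation}
for all $\phi$, all $R\ge1$ and all smooth $\kappa$ supported in $[-1,1]$. Clearly $0$ is admissible. We show that with
$\theta$ also $\frac14+\frac\theta2$ is admissible. It follows that every $\theta<\frac12$ is admissible. A Schwartz function is a
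rapidly convergent sum of translates of such $\kappa$, and translating $\kappa$ does not change $\|\phi_{\kappa,R}\|_4$. So
the lemma then follows from \eqref{eq:der}.

Assume \eqref{eq:adm}, and normalise $\|\phi\|_{C^{d+3}}=\|\kappa\|_{C^{d+3}}=1$. Put $\rho=R^{1/2}$, and fix
$\beta\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\beta(s-j)=1$. Then
\[
\phi_{\kappa,R}=\frac1\rho\sum_{|j|\le\rho+1}\e(-j\rho)\,n(j\rho)\cdot f_j,\qquad f_j=\phi_{\kappa_j,\rho},\qquad\kappa_j(s)=\beta(s)\kappa\Bigl(\frac{s+j}\rho\Bigr).
\]
For the rest of this proof, $D_1,D_2,D_3$ are formed with $\rho$ in place of $R$. By \eqref{eq:der} and \eqref{eq:adm},
$\|Df_j\|_4\ll\rho^{-\theta}$ for $D\in\mathcal D_\rho$. Expanding the fourth power and using the invariance of the measure,
\[
\|\phi_{\kappa,R}\|_4^4\le\rho^{-4}\sum_{j_1,\dots,j_4}|I|,\qquad I=\int_Xg_1g_2\overline{g_3g_4},\qquad g_\nu=n(k_\nu\rho)\cdot f_{j_\nu},\qquad k_\nu=j_\nu-\frac{j_1+j_2}2 .
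\]
By \eqref{eq:Ad}, for any smooth $f$ and real $k$,
\begin{align*}
\rho^{-1}\Aa\bigl(n(k\rho)\cdot f\bigr)&=n(k\rho)\cdot\bigl(2\pi ik+D_2+k\rho^{-1}D_1\bigr)f,\\
\rho^{-2}\Eb\bigl(n(k\rho)\cdot f\bigr)&=n(k\rho)\cdot\bigl(-2\pi ik^2+D_3-2kD_2-k^2\rho^{-1}D_1\bigr)f .
\end{align*}
Every Lie derivative of $g_1g_2\overline{g_3g_4}$ has integral zero over $X$, and $k_\nu\ll\rho$. Hence both
\[
(k_1+k_2-k_3-k_4)\,I\qquad\text{and}\qquad\frac{k_1^2+k_2^2-k_3^2-k_4^2}{1+\max|k_\nu|}\,I
\]
are combinations, with bounded coefficients, of integrals like $I$ in which one $f_{j_\nu}$ is replaced by some $D_if_{j_\nu}$.
The same applies to these new integrals.

Put $a=\frac12|j_1-j_2|$, $b=\frac12|j_3-j_4|$ and $c=\frac12|j_1+j_2-j_3-j_4|$. The first multiplier has modulus $2c$. The
second has modulus at least $2|a^2-b^2-c^2|/(1+a+b+c)$, which is $\gg|a-b|$ when $|a-b|\ge\max(1,2c)$. Applying one of the
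two relations three times (or neither), and then H\"older's inequality, we find
\[
I\ll\rho^{-4\theta}(1+c+|a-b|)^{-3}.
\]
For fixed $j_1,j_2$, each $(b,c)\in(\frac12\Z)^2$ comes from at most four pairs $(j_3,j_4)$. So the sum over $j_3,j_4$ is
$\ll\rho^{-4\theta}$, and $\|\phi_{\kappa,R}\|_4^4\ll\rho^{-2-4\theta}=R^{-1-2\theta}$, as required.
\end{proof}

\section{Mean values along the arc}\label{sec:tube}

This section contains the main estimate. We assume that we are in the compact case.

\begin{proposition}\label{prop:tube}
Let $R^3/T\le\delta\le1$ and $q\in\{1,2\}$. For every automorphic function $\Phi$,
\[
\frac1\delta\int_{-\delta}^\delta|\Phi(p(r))|^q\,dr\ll\sum_{D\in\mathcal D_R}\|D\Phi\|_{2q}^q .
\]
\end{proposition}
\begin{proof}
Put $\Psi=\sum_{D\in\mathcal D_R}|D\Phi|^q$, a function on $X$, and $\mathcal V=\delta T/R^3\ge1$. In the coordinates
$n(x)a(y)\nb(v)$, Haar measure is $y^{-2}dx\,dy\,dv$.

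\emph{Step 1: a local bound.} For $u\in[-1,1]^3$ let $b(u)=n(Ru_1)a(\e^{u_2/R})\nb(u_3R^{-2})$. These elements form a box
$\mathcal B$, on which Haar measure is $\asymp R^{-2}du$. We have
\[
\operatorname{Ad}(\nb(-v))\Aa=\Aa-v\Eb,\qquad\operatorname{Ad}(\nb(-v))\Ee=\Ee+2v\Aa-v^2\Eb .
\]
So differentiating $\e(-Ru_1)\Phi(gb(u))$ with respect to $u_1$, $u_2$, $u_3$ amounts to applying to $\Phi$ the operators
\[
\e^{-u_2/R}\Bigl(D_1+2u_3D_2-\frac{u_3^2}RD_3\Bigr)+2\pi iR(\e^{-u_2/R}-1),\qquad D_2-\frac{u_3}RD_3,\qquad D_3 .
\]
Their coefficients, and all derivatives of these, are bounded uniformly in $R$. The value of a smooth function at the
centre of $[-1,1]^3$ is bounded by the $L^1$-norms of its derivatives of order at most $3$. Therefore
\begin{equation}\label{eq:sob}
|\Phi(g)|^q\ll R^2\int_{g\mathcal B}\Psi .
\end{equation}
From here on only $\Psi$ occurs, so we may work in $PSL_2(\R)$.

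\emph{Step 2: the tube.} The $x$-coordinate of $p(r)b(u)$ is $-\alpha\e^r(1-2\pi Ru_1/T)$. Hence a given point lies in
$p(r)\mathcal B$ only for $r$ in an interval of length $O(R/T)$. Also, for $|r|\le\delta$ the set $p(r)\mathcal B$ is contained in
\[
\Omega=\Bigl\{n(x)a(y)\nb(v):\ x<0,\ \Bigl|\log\frac{|x|}\alpha\Bigr|\le2\delta,\ \Bigl|\log\frac{Ty}{2\pi|x|}\Bigr|\le\frac2R,\ |v|\le R^{-2}\Bigr\}.
\]
Let $m(g)=\#\{\gamma\in\Ga:\gamma g\in\Omega\}$. By \eqref{eq:sob},
\[
\frac1\delta\int_{-\delta}^\delta|\Phi(p(r))|^qdr\ll\frac1{\mathcal V}\int_\Omega\Psi=\frac1{\mathcal V}\int_Xm\Psi\le\frac{\|m\|_2}{\mathcal V}\,\|\Psi\|_2 .
\]
It remains to show that $\|m\|_2^2=\sum_{\gamma\in\Ga}\vol(\Omega\cap\gamma^{-1}\Omega)\ll\mathcal V^2$.

\emph{Step 3: rescaling.} Let $g_0=n(-\alpha)a(\delta)$. By hypothesis $\Ga g_0$ lies in a fixed compact set, so
Lemma~\ref{lem:geom}(c) applies to $\Ga'=g_0^{-1}\Ga g_0$. We replace $\Ga$ by $\Ga'$ and $\Omega$ by
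\[
\Omega'=g_0^{-1}\Omega=\Bigl\{n(x)a(y)\nb(v):\ x\in\Ic,\ \Bigl|\log\frac y{Y(x)}\Bigr|\le\frac2R,\ |v|\le R^{-2}\Bigr\},\qquad Y(x)=\frac{2\pi(\alpha-\delta x)}{\delta T}.
\]
Here $\Ic$ is an interval on which $x\ll1$, $Y\asymp(\delta T)^{-1}$ and $(\log Y)'\ll1$. The part of $\Omega'$ with $x$ in a set
$S\subset\Ic$ has volume $\asymp\mathcal V|S|$.

\emph{Step 4: counting the overlaps.} Suppose that $\gamma=\pm\bigl(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\bigr)\in\Ga'$ maps
$n(x)a(y)\nb(v)\in\Omega'$ to $n(x')a(y')\nb(v')\in\Omega'$. Then
\[
\gamma=n(x')\,\nb\Bigl(\frac{v'-v}{y'}\Bigr)\,a\Bigl(\frac{y'}y\Bigr)\,n(-x).
\]
This shows that
\[
|c|\ll\delta T/R^2=\mathcal VR,\qquad\|\gamma\|\ll1+|c|,\qquad\gamma x=x',\qquad(cx+d)^{-2}=y'/y\asymp1 .
\]
Thus $x$ lies in the set $\{x\in\Ic:\gamma x\in\Ic,\ |cx+d|\asymp1\}$, a union of $O(1)$ intervals, and it satisfies
\begin{equation}\label{eq:return}
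\bigl|\,2\log|cx+d|+\log Y(\gamma x)-\log Y(x)\,\bigr|\le4/R .
\end{equation}
On these intervals the function inside the bars has derivative $2c/(cx+d)+O(1)$. If $|c|$ exceeds a suitable constant
$C_0\ge1$, then \eqref{eq:return} confines $x$ to a set of measure $\ll(R|c|)^{-1}$, and so
\[
\vol(\Omega'\cap\gamma^{-1}\Omega')\ll\frac{\mathcal V}{R|c|}.
\]
By Lemma~\ref{lem:geom}(c), $O(1)$ of the relevant $\gamma$ have $|c|\le C_0$, and $O(4^j)$ have $2^j\le|c|<2^{j+1}$. Hence
\[
\|m\|_2^2\ll\mathcal V+\sum_{1\le2^j\ll\mathcal VR}4^j\,\frac{\mathcal V}{2^jR}\ll\mathcal V^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mean}
Let $1\le h\le T/R^3$. Then
\begin{equation}\label{eq:mean1}
h\int_{-1}^1\frac{|F(p(r))|}{(1+h|r|)^2}\,dr\ll R^{-1/2}\Lc^{1/2}.
\end{equation}
If $\varphi$ is bounded, then also
\begin{equation}\label{eq:mean2}
h\int_{-1}^1\frac{|F(p(r))|^2}{(1+h|r|)^2}\,dr\ll R^{-1+\eps}.
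\end{equation}
\end{corollary}
\begin{proof}
For bounded $\varphi$, apply Proposition~\ref{prop:tube} with $\delta=\min(1,2^j/h)$, $j\ge0$, and insert Lemmas~\ref{lem:L2}
and~\ref{lem:L4}.

In general, let $\eta$ be a function on $X$ which equals $1$ where $\hgt\le T^4$, is supported where $\hgt\ll T^4$, and has
all derivatives bounded independently of $T$. It is obtained by convolving an indicator function with a fixed bump
function. Put $\phi=\eta\varphi$. By (H1) and Lemma~\ref{lem:geom}(a), $S(\phi)\ll(\log T)^{1/2}$. For $|r|\le1$ we have
$\hgt(p(r)n(s))\ll T(1+s^2)$, so $\phi$ and $\varphi$ agree at $p(r)n(s)$ for $|s|\le T$. The rapid decay of $\kappa_0$ gives
$F(p(r))=\phi_{\kappa_0,R}(p(r))+O(T^{-10})$, and \eqref{eq:mean1} follows as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a) and (b)}\label{sec:proof}

(a) Let $h=cT^{2/5}\Lc^{3/5}$ and $R=(T/h)^{1/3}$. If $Z$ does not change sign in $(T,T+h)$, then
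Proposition~\ref{prop:transf} and \eqref{eq:mean1} give
\[
\Mc(T,h)\ll T^{1/2}h^{-1}R^{-1/2}\Lc^{1/2}=T^{1/3}h^{-5/6}\Lc^{1/2}=c^{-5/6},
\]
with a constant independent of $c$. This contradicts Lemma~\ref{lem:lower} if $c$ is large, and for every $c>0$ under \eqref{eq:P}.

(b) Let
\[
R=H^{1/2}T^{-\eps},\qquad h=T/R^3=T^{1+3\eps}H^{-3/2}.
\]
Then $R\le T^{1/3}$, $T^{3\eps}\le h\le HT^{-2\eps}$ and $H\le T^{1-\eps}/R$. Put $t_j=T+jh$ for $0\le j<\lfloor H/h\rfloor$. Let $E$
be the number of $j$ such that $Z$ does not change sign in $(t_j,t_j+h)$. By Lemma~\ref{lem:lower} and
Proposition~\ref{prop:transf},
\[
E\ll T\sum_j|\Jc(t_j,h)|^2 .
\]
Cut the integral defining $\Jc$ at the points $2\pi l/h$, $l\in\Z$. On each interval between two such points the functions
$\e^{ijhr}$ are orthogonal. Cauchy's inequality in $l$, with weights $(1+|l|)^2$, and Bessel's inequality give
\[
\sum_j|\Jc(t_j,h)|^2\ll\frac1h\int_{-1}^1|F(p(r))|^2\,|\widehat w(hr)|^2(1+h|r|)^2\,dr\ll\frac{R^{-1+\eps}}{h^2},
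\]
by \eqref{eq:mean2}. Therefore
\[
\frac E{H/h}\ll\frac{TR^{-1+\eps}}{hH}=\frac{R^{2+\eps}}H\le T^{-\eps}.
\]
So almost all of our intervals contain a sign change, and their number is $\gg H/h=H^{5/2}T^{-1-3\eps}$.\qed

\section{The cusp case}\label{sec:square}

We now prove Theorem~\ref{thm:main}(c). Here the arc winds around the cusp $-\alpha$, and we use the Fourier expansion at that
cusp. This is a geometric form of the Voronoi argument of \cite{Ju}. We fix $R=10$. By \eqref{eq:der} and
Lemma~\ref{lem:geom}(a), $F$ satisfies (H1), and it is bounded if $\varphi$ is.

\begin{fact}[{\cite[Lemmas~4.2 and 4.4]{Ti}}]\label{fact:vdc}
Let $u$ be a real $C^2$ function on an interval. If $u'$ is monotone and $|u'|\ge\mu$, then $\int\e^{iu}\ll\mu^{-1}$. If
$|u''|\ge\mu$, then $\int\e^{iu}\ll\mu^{-1/2}$.
\end{fact}

\begin{proposition}\label{prop:cusp}
In the cusp case, for $1\le h\le T$,
\[
\Jc(T,h)\ll h^{-3/2}\Lc^{1/2}+\begin{cases}T^{-1}\log T&\text{if $\varphi$ is bounded},\\T^{-1/2}&\text{otherwise.}\end{cases}
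\]
\end{proposition}
\begin{proof}
Choose $\sigma\in G$ with $\sigma\infty=-\alpha$ and $\sigma n(1)\sigma^{-1}\in\Ga$, and write $\chi(\sigma n(1)\sigma^{-1})=\e(\nu)$. Then
\[
F(\sigma n(x)g)=\sum_{m\in\nu+\Z}c_m(g)\e(mx).
\]
Put $\omega=1-2\pi i/T$, so that $p(r)i=-\alpha\omega\e^r$. Write $\sigma^{-1}p(r)=n(x(r))g(r)$, where $g(r)=a(y(r))k(r)$ and
$k(r)$ fixes $i$. With constants $b_1\in\R$ and $b_2>0$,
\[
x(r)+iy(r)=b_1+\frac{b_2}{\omega\e^r-1},
\]
and up to sign and an additive constant, the angle of $k(r)$ is $\arg(\omega\e^r-1)$.

Let $C$ be a large constant. The range $|r|\le C/T$ contributes $O(T^{-1})$ if $\varphi$ is bounded, and $O(T^{-1/2})$ in any
case. We cut the remaining range into intervals $I$ on which $\delta\le|r|\le2\delta$, with $\delta\ge C/T$ dyadic. On $I$ we
have $\omega\e^r-1=(\e^r-1)(1+O(1/C))$, and differentiation gives
\[
|x'|\asymp\delta^{-2},\qquad|x''|\asymp\delta^{-3},\qquad y\asymp M^{-1},\qquad g^{-1}g'\ll\delta^{-1},\qquad\text{where }M=T\delta^2 .
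\]

Let $B_m$ be the supremum plus the total variation on $I$ of $a_m(r)=c_m(g(r))\widehat w(hr)$. Then
$B_m\ll\int_I(\delta^{-1}|a_m|+|a_m'|)\,dr$, if we take all the intervals $I$ to have length $\asymp\delta$. We apply Minkowski's
inequality, Parseval's identity for $F$ and its first derivatives, and Lemma~\ref{lem:geom}(b). This gives
\[
\Bigl(\sum_mB_m^2\Bigr)^{1/2}\ll\frac{\mathcal N}{(1+h\delta)^2},\qquad
\mathcal N=\begin{cases}1&\text{if $\varphi$ is bounded},\\(\log T)^{1/2}+M^{-1/2}&\text{otherwise.}\end{cases}
\]
By Fact~\ref{fact:vdc}, the integral of $\e^{iTr}\e(mx(r))$ over any subinterval of $I$ is $\ll E_m$. Here, with a large constant $C'$,
\[
E_m=\begin{cases}T^{-1}&\text{if }|m|\le M/C',\\(\delta/T)^{1/2}&\text{if }M/C'<|m|\le C'M,\\\delta^2/|m|&\text{if }|m|>C'M .\end{cases}
\]
The middle range contains $O(M)$ values of $m$, since the non-zero elements of $\nu+\Z$ are bounded away from $0$. Hence
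$(\sum_mE_m^2)^{1/2}\ll T^{-1}+\delta^{3/2}$. By partial integration and Cauchy's inequality, $I$ contributes
\[
\ll\sum_mB_mE_m\ll\mathcal N\,\frac{T^{-1}+\delta^{3/2}}{(1+h\delta)^2}.
\]
Summing over $\delta$, with $M^{-1/2}=T^{-1/2}\delta^{-1}$, proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $h=c(T\Lc)^{1/3}$, and suppose that $Z$ does not change sign in $(T,T+h)$. By Propositions~\ref{prop:transf}
and~\ref{prop:cusp}, $\Mc(T,h)\ll c^{-3/2}+o(1)$ if $\varphi$ is bounded, and $\Mc(T,h)\ll c^{-3/2}+1$ in any case. For large $c$
the first bound contradicts Lemma~\ref{lem:lower}. Under \eqref{eq:P}, the second does so for every $c$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Other cusp forms]\label{rem:other}
Let $f(z)=\sum_{m\ge1}\lambda(m)m^{(k-1)/2}\e(mz)$ be a non-zero cusp form of integral or half-integral weight $k$ for a
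subgroup of finite index in $SL_2(\Z)$ containing $z\mapsto z+1$. Suppose that, for some rational $N>0$,
\[
\Lambda(s)=(\sqrt N/2\pi)^s\,\Ga\bigl(s+\tfrac{k-1}2\bigr)L(s)
\]
equals $\overline{\Lambda(1-\bar s)}$ times a constant of modulus $1$. Taking for $G$ the metaplectic group, we are in
Setting~\ref{set} with $\varphi$ bounded and $\alpha=N^{-1/2}$. So the gaps between critical zeros are $O(T^{2/5})$.
\end{remark}

\begin{remark}[The discriminants $-4m^2$ with $m$ even]
It is shown in \cite[\S10]{BSS2} that for these forms the transformed Hardy integral contains a non-zero constant term, so that
the bound $\Mc\gg1$ yields no contradiction. In our argument this constant corresponds to the term $T^{-1/2}$ of
Proposition~\ref{prop:cusp}. It does no harm, because $\Mc$ in fact tends to infinity.
\end{remark}

\begin{remark}[The limits of the method]\label{rem:limits}
On an arc of length $K=T/h$ we save $K^{1/6}$. This is the saving of \cite{FFT} for twisted horocycle integrals, and
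also the saving which \cite{BSS2} obtains by Weyl differencing. For $R>K^{1/3}$ the tube has small volume, and the
$L^2$-norm of $F$ alone cannot exclude that $F$ concentrates on it. A smaller exponent than $2/5$ for general newforms
would need further input, which we do not supply.
\end{remark}

\end{document}
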